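\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

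\begin{document}

\title{Bounds on the least multiple of a number with a typical continued fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study integer multiples of quadratic irrationals and, more generally, of badly approximable numbers.
If the partial quotients of $x$ are at most $A$, we show that some multiple $nx$ with $n\le C_\eps A^{1+\eps}$ obeys the laws of Gauss--Kuzmin and L\'evy up to an error $\eps$. The exponent $1$ is sharp.
We also show that every word with continuant at most $K$ occurs infinitely often in the expansion of $nx$ for some $n\le\max(A^{1+\eps},K^{C_\eps\log\log K})$.
This gives an almost polynomial bound in a question of Einsiedler, Fishman and Shapira.
\end{abstract}

\section{Introduction}

A M\"obius transformation with integer coefficients changes the period of a quadratic irrational by a bounded factor. Bounds on this factor were given by Cohen \cite{Co} and, using the transducers of Raney \cite{Ra}, by \v{R}ada and Starosta \cite{RS}. Lagarias and Shallit \cite{LS} bounded the change in the size of the partial quotients.
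These results limit what a transformation can do to an expansion.

We study what the transformations $x\mapsto nx$ \emph{must} do. Our main results say that, however the expansion of $x$ is chosen, a small multiplier makes it look random, and a small multiplier produces any prescribed word. The bounds depend neither on the period of $x$ nor on its field.

We need some notation. For an irrational number $y$, let $q_k(y)$ be the denominator of its $k$-th convergent. For a finite word $w$ of positive integers, let $K(w)$ be its continuant, i.e., the denominator of $[0,w]$, and let $I_w\subseteq(0,1)$ be the open interval of numbers whose expansion begins with $w$. We put
\[
\mathsf g(w)=\frac1{\log2}\int_{I_w}\frac{du}{1+u},\qquad \beta=\frac{\pi^2}{12\log 2}.
\]
Let $N_k(w,y)$ be the number of occurrences of $w$ among the first $k$ partial quotients of $y$.
We call $y$ \emph{$\eps$-typical} if, for infinitely many $k$,
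\begin{equation}\label{eq:typ}
\Bigl|\frac{\log q_k(y)}{k}-\beta\Bigr|\le\eps
\quad\text{and}\quad
\Bigl|\frac{N_k(w,y)}{k}-\mathsf g(w)\Bigr|\le\eps\ \text{ for all $w$ with } K(w)\le1/\eps .
\end{equation}
If $y$ is quadratic, both ratios converge. Then \eqref{eq:typ} says that the repetend of $y$ has nearly the Gauss--Kuzmin frequencies, and that its length is
\[
\per(y)=\bigl(1+O(\eps)\bigr)\frac{12\log2}{\pi^2}\log\lambda(y),
\]
where $\lambda(y)$ is the fundamental unit of the order attached to $y$.

\begin{theorem}\label{thm:typ}
For every $\eps>0$ there is a constant $C$ with the following property. If $x$ is an irrational number whose partial quotients are eventually at most $A$, then $nx$ is $\eps$-typical for some positive integer
\[
n\le CA^{1+\eps}.
\]
\end{theorem}

\begin{theorem}\label{thm:word}
For every $\eps>0$ there is a constant $C$ with the following property. Let $x$ be an irrational number whose partial quotients are eventually at most $A$, let $K\ge16$, and let $w$ be a word with $K(w)\le K$. Then $w$ occurs infinitely often in the expansion of $nx$ for some positive integer
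\[
n\le\max\bigl(A^{1+\eps},\,K^{C\log\log K}\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:large}
There is an absolute constant $c>0$ such that, for every irrational $x$ and every $N\ge16$, some $nx$ with $1\le n\le N$ has infinitely many partial quotients at least $\lfloor N^{c/\log\log N}\rfloor$.
\end{corollary}

\begin{example}
Let $x=[\overline1]$. We have $89x=[144,\overline{199}]$, and every Fibonacci number of odd index gives a multiple of period $1$. Thus large multiples need not be typical. The partial quotients of $nx$ are eventually at most $\sqrt5\,n$, so the one-letter word $K$ requires $n\ge K/\sqrt5$. Hence only the factor $C\log\log K$ in the exponent of $K$ in Theorem~\ref{thm:word} could be reduced.
\end{example}

Einsiedler, Fishman and Shapira \cite[Theorem 1.11]{EFS} proved that the eventual bounds on the partial quotients of $nx$ are not uniform in $n$. Their proof rests on Lindenstrauss's classification of adelic measures \cite{Li} and gives no rate. They asked \cite[Question 5.7]{EFS} whether every word occurs infinitely often in some multiple of a given badly approximable number. Aka and Gonen Cohen \cite{AG} recently proved this for expansions of positive entropy, and also obtained Gauss--Kuzmin statistics in selected windows. For a fixed quadratic $x$ and a prime $p$, the repetends of $p^kx$ equidistribute by a theorem of Aka and Shapira \cite{AS}, with constants depending on $x$. For eventually recurrent expansions, see also \cite{BBEK}.

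Our proof does not use measure classification. We construct a random multiplier with four kinds of factors. Small primes remove the large partial quotients, by a drift argument in the style of Eskin and Margulis \cite{EM}. Integers of various sizes create entropy, by a variant of an argument of Bourgain and Lindenstrauss \cite{BL}. One further prime raises the entropy almost to its maximum. Here we use the expansion theorem of Bourgain and Gamburd \cite{BG} at a scale chosen by pigeonholing entropy, a device used in \cite{Ho,Ta}. Finally, we average over the divisors of a squarefree number. The plan of first creating entropy and then converting it to density goes back to the effective treatment of Furstenberg's theorem in \cite{BLMV}.

Section~\ref{sec:prelim} translates the problem to lattices and lists the results we quote. The construction and the proofs of the theorems are in Section~\ref{sec:constr}. The last section discusses sharpness and what remains open.

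\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and multiples}

Let $G=\SL_2(\R)$ and $\Gamma=\SL_2(\Z)$. The space $X=\Gamma\backslash G$ consists of the lattices $\Z^2g$ of row vectors. We put $a_t=\operatorname{diag}(e^t,e^{-t})$ and
\[
\hgt(\Lambda)=\max_{v\in\Lambda\setminus\{0\}}|v|^{-1},\qquad D(\Lambda)=\max(0,\log\hgt(\Lambda)).
\]
The function $t\mapsto D(\Lambda a_t)$ is $1$-Lipschitz. Let $B_\rho$ be the open ball of radius $\rho$ around the identity for a left-invariant Riemannian metric on $G$. For $\rho\le1$ and $t\ge0$ we have
\begin{equation}\label{eq:vol}
\vol(B_\rho\cap a_tB_\rho a_{-t})\asymp\rho^3e^{-2t}.
\end{equation}
We fix smooth probability densities $\psi_\rho$ on $G$, supported in $B_{3\rho}$, with $\psi_\rho\gg\rho^{-3}$ on $B_{2\rho}$ and with derivatives of order $i$ of size $O(\rho^{-3-i})$.

For a positive integer $Q$, let $X_Q\cong\Gamma_0(Q)\backslash G$ be the space of pairs $z=(\Lambda,\Lambda_Q)$, where $\Lambda\in X$ and $\Lambda/\Lambda_Q$ is cyclic of order $Q$. It covers $X$ with degree at most $Q^2$. We write $\mu$ for the $G$-invariant probability measure on each of these spaces. For $n\mid Q$, let $\Lambda_n$ be the lattice of index $n$ in $\Lambda$ that contains $\Lambda_Q$, and put
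\[
z[n]=n^{-1/2}\Lambda_n\in X .
\]
The map $z\mapsto z[n]$ commutes with $G$, and $\hgt(z[nl])\le\sqrt l\,\hgt(z[n])$.

For an irrational number $y$ we put
\[
\Lambda(y)=\{(qy-r,q)\colon q,r\in\Z\},\qquad \mu_{y,T}=\frac1T\int_0^T\delta_{\Lambda(y)a_t}\,dt .
\]
A random point is \emph{stationary} if its law is invariant under all $a_t$.

\begin{lemma}\label{le:stat}
Let the partial quotients of $x$ be eventually at most $A$, let $M\ge A+2$ and let $L\ge1$ be an integer. There are a stationary random point $\z\in X_L$ and a sequence $T_i\to\infty$ such that $\hgt(\z[1])\le\sqrt M$ almost surely and, for each $n\mid L$, the law of $\z[n]$ is the weak limit of $\mu_{nx,T_i}$.
\end{lemma}

\begin{proof}
Let $z$ consist of $\Lambda(x)$ and its sublattice given by $L\mid q$. Then $z[n]=\Lambda(nx)a_{-(\log n)/2}$. For large $|q|$ we have $|q|\,|qx-r|\ge1/(A+2)$, so $\hgt(\Lambda(x)a_t)\le\sqrt M$ for large $t$. The time averages along $za_t$ are therefore tight, and any weak limit of them is a suitable law.
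\end{proof}

\subsection{Reading words from lattices}

For a word $w$, possibly empty, let $F_w(\Lambda)$ be the number of bases $u=(u_1,u_2)$, $v=(v_1,v_2)$ of $\Lambda$ such that
\[
0<u_2<v_2,\qquad -v_1/u_1\in I_w,\qquad 1<v_2<e .
\]
In $\Lambda(y)$, the first two conditions say that $u$ and $v$ come from consecutive convergents and that the following partial quotients spell $w$, see \cite[Theorem 172]{HW}. Hence, if $k$ is the largest index with $\log q_k(y)\le T$, then
\begin{equation}\label{eq:count}
T\mu_{y,T}(F_w)=N_k(w,y)+O_w(1),
\end{equation}
where $N_k(w,y)=k$ for the empty word. The function $F_w$ is lower semicontinuous and continuous $\mu$-almost everywhere. It is bounded because $q_{k+2}\ge2q_k$. Applying \eqref{eq:count} to almost every $y$ gives $\mu(F_w)=\mathsf g(w)/\beta$.

\begin{lemma}\label{le:code}
\begin{enumerate}[(a)]
\item For each $\eps>0$ there is a weakly open neighbourhood $\mathcal U$ of $\mu$ among probability measures on $X$ such that a badly approximable $y$ is $\eps$-typical whenever $\mu_{y,T}\in\mathcal U$ for arbitrarily large $T$.
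\item Let $K(w)\le K$ and $\rho=cK^{-2}$, with $c$ a sufficiently small absolute constant. There is a lattice $\Lambda_w$ in a fixed compact set with the following property. If $w$ occurs only finitely often in the expansion of $y$, then every weak limit of $\mu_{y,T}$ vanishes on $\Lambda_wB_{4\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each map $\nu\mapsto\nu(F_w)$ is weakly continuous at $\mu$. Use \eqref{eq:count} for the empty word and the finitely many words with $K(w)\le1/\eps$, and note that $T=\log q_k(y)+O_y(1)$.

(b) Let $\theta$ be the midpoint of $I_w$, and let $\Lambda_w$ have the basis $u=(1/(2+\theta),1)$, $v=(-\theta/(2+\theta),2)$. Since $I_w$ has length at least $1/(2K^2)$, we have $F_w>0$ on the open set $\Lambda_wB_{4\rho}$. On the other hand, $F_w(\Lambda(y)a_t)=0$ for large $t$.
\end{proof}

\subsection{Spectral gaps}

We quote three results. Let $\mathsf S$ be the $L^2$ Sobolev norm of a sufficiently large fixed order $d$. The Sobolev inequality gives $|f(\Lambda)|\ll\hgt(\Lambda)^d\,\mathsf S(f)$ on $X$.

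\begin{enumerate}
\item[(H)] Let $T_p$ be the Hecke operator that averages over the $p+1$ rescaled sublattices of prime index $p$. It commutes with $G$, and its norm on the functions of mean zero in $L^2(X)$ is at most $2p^{-1/4}$, see \cite{COU}.
\item[(M)] There are absolute constants $c,C>0$ such that for all $Q$, all $t\ge0$ and all smooth $f,f'$ of mean zero on $X_Q$ we have $|\int f(za_t)f'(z)\,d\mu|\le Ce^{-ct}\mathsf S(f)\mathsf S(f')$. This is Selberg's spectral gap \cite{Se} combined with the decay of matrix coefficients \cite{Rt}.
\item[(E)] For every $\eta>0$ there is $\delta_0>0$ such that the following holds for large primes $p$. If a probability measure $\nu$ on $\SL_2(\F_p)$ gives mass at most $p^{-\eta}$ to every coset of every proper subgroup, then $\|\pi(\nu)\|\le p^{-\delta_0}$ in every nontrivial irreducible representation $\pi$.
\end{enumerate}

Statement (E) comes from \cite{BG}. In the form recalled in \cite[Section 2]{Bo}, a bounded convolution power of $\nu*\check\nu$ is pointwise $O(p^{-3})$. The norm bound follows from Plancherel's formula and $\dim\pi\ge(p-1)/2$.

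\subsection{Inert primes}

\begin{lemma}\label{le:inert}
For each $\eps>0$ there is $\eta\in(0,1/4)$ such that the following holds for large $N$. For every real quadratic field of discriminant $\Delta\le N^\eta$, all but $\eps N$ integers $n\le N$ are divisible exactly once by some inert prime larger than $N^\eta$.
\end{lemma}

\begin{proof}
Let $\chi$ be the character of the field. We have $\sum_{\ell\le u}\chi(\ell)/\ell=\log L(1+1/\log u,\chi)+O(1)$, with $\ell$ running over primes. We also have $-L'/L(s,\chi)\le C\log\Delta$ for $1<s\le2$, see \cite[Chapter 14]{Da}. Integrating this inequality shows that the sum of $\chi(\ell)/\ell$ over $N^\eta<\ell\le N^{1/4}$ is bounded above by an absolute constant. So the sum $S$ of $1/\ell$ over the inert primes in this range is at least $\frac12\log\frac1{4\eta}-O(1)$. Choose $\eta$ so that $S\ge2/\eps$.

The number of these primes dividing a random $n\le N$ has mean $S+o(1)$ and variance at most $S+o(1)$. It therefore vanishes with probability at most $\eps/2+o(1)$. The square of one of these primes divides $n$ with probability $o(1)$.
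\end{proof}

\subsection{Blocks and entropy}

By choosing reduced bases, we fix a Borel map $s\colon X\to G$ with $\Z^2s(\Lambda)=\Lambda$ and $\|s(\Lambda)\|=\|s(\Lambda)^{-1}\|\ll\hgt(\Lambda)$. The \emph{block} of duration $t$ starting at $\Lambda$ is
\[
\gamma(\Lambda,t)=s(\Lambda)\,a_t\,s(\Lambda a_t)^{-1}\in\Gamma .
\]
It plays the role of the matrix of a factor of the expansion, and $\gamma(\Lambda,t+t')=\gamma(\Lambda,t)\gamma(\Lambda a_t,t')$. We compare lattices having equal blocks by the following observation, which is immediate from the entries of $a_t$.

\begin{lemma}\label{le:diag}
If $g=a_{-t}ha_t=a_th'a_{-t}$ with $t\ge0$ and $\|h\|,\|h'\|\le H$, then the diagonal entries of $g$ are at most $H$ in absolute value, and the other two are at most $He^{-2t}$.
\end{lemma}

We write $H(\cdot)$ for Shannon entropy and $I(\cdot\,;\cdot)$ for mutual information. For discrete random variables, $P(U\mid V)$ denotes the conditional probability of the actual value of $U$ given the actual value of $V$. The random variable $i=\log\frac{P(U,V\mid\C)}{P(U\mid\C)P(V\mid\C)}$ has mean $I(U;V\mid\C)$. Since $\EE e^{-i}\le1$, its negative part has mean at most $1$. Thus
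\begin{equation}\label{eq:info}
\PP(i>u)\le\frac{I(U;V\mid\C)+1}{u}\qquad(u>0).
\end{equation}

\section{Construction of the multiplier}\label{sec:constr}

For $E\subseteq X$ we put $E^\delta=\{\Lambda ba_r\colon\Lambda\in E,\ b\in B_\delta,\ |r|\le1\}$. The main step is to show that a suitable random multiple is unlikely to lie in any given thin set.

\begin{proposition}\label{prop:main}
Let $0<\eps\le1/10$. There are $c>0$ and $M_0$, depending only on $\eps$, with the following property. Let $M\ge M_0$ and $L=\lfloor M^3\rfloor!$, and let $\z\in X_L$ be stationary with $\hgt(\z[1])\le\sqrt M$ almost surely. Then there are $\delta\in(0,M^{-c}]$ and a random positive integer $n\le M^{1+11\eps}$, independent of $\z$, such that
\[
\PP(\z[n]\in E)\le5\eps\qquad\text{for every Borel set $E\subseteq X$ with }\mu(E^\delta)\le\delta^\eps .
\]
\end{proposition}

The proof occupies Sections~\ref{sec:cusp}--\ref{sec:prime}. There $\eps$ is fixed and $M\to\infty$. All estimates may depend on $\eps$, but they are uniform in $\z$.

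We choose constants in the following order. Let $\eta$ be given by Lemma~\ref{le:inert}, and let $\delta_0$ be given by (E) for the exponent $\eta/1000$. Put
\[
\kappa=\frac1{40d},\qquad \alpha=\frac{\kappa\eps}2,\qquad \sigma=\frac{\min(\alpha,\delta_0)}5,\qquad \zeta=\frac{\eps\sigma}2,\qquad R=2^{\lceil3/\zeta\rceil+1},\qquad J=\lceil4R/\zeta\rceil .
\]
For $0\le j\le J$ put
\[
N_j=M^{\eps R^{-j}},\qquad \tau_j=12\log N_j .
\]
Let $\mathcal P$ be the set of primes in $(y,2y]$, where $y=(\log M)^4$, and let
\[
r=\Bigl\lceil\frac{(1+\eps)\log M}{(1-4\eps)\log y}\Bigr\rceil .
\]
Independently of each other and of $\z$, choose $\ell_1,\dots,\ell_r$ uniformly in $\mathcal P$ and integers $n_j$ uniformly in $[1,N_j]$ for $1\le j\le J$. We put
\[
m=n_1\cdots n_J\,\ell_1\cdots\ell_r,\qquad Y=\z[m].
\]
For large $M$ we have $n_1\cdots n_J\le M^\eps$ and $\ell_1\cdots\ell_r\le M^{1+9\eps}$. The lattice $Y$ is stationary. The multiplier of Proposition~\ref{prop:main} will be $n=mp$ for a nonrandom prime $p\le M^\eps$.

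\subsection{Removing large partial quotients}\label{sec:cusp}

\begin{lemma}\label{le:cusp}
Uniformly for integers $n_0\le M^\eps$, we have $\EE\,D(\z[n_0\ell_1\cdots\ell_r])\ll\log\log M$.
\end{lemma}

\begin{proof}
Write $\Lambda=\z[1]$. Call a primitive vector $v\in\Lambda$ \emph{rich} if $v\in\Lambda_\ell$ for more than $\eps\#\mathcal P$ primes $\ell\in\mathcal P$. Let $\mathcal R$ be the event that $\Lambda$ has a rich vector of length at most $M$.

We first bound $\PP(\mathcal R)$. By inclusion and exclusion, among any $\lceil2/\eps\rceil$ pairwise nonparallel rich vectors there are two that lie together in $\Lambda_\ell$ for $\gg\#\mathcal P$ primes $\ell$. Their determinant is a nonzero integer divisible by these primes, so it is at least $e^{c'y}$ in absolute value, with $c'>0$.

Put $S=(\log M)^3$ and consider the vectors $v$ with $|va_t|\le M$ for some $t\in[0,S]$. Their determinants are at most $M^2e^{2S}<e^{c'y}$, so only $O(1)$ of them are rich. Almost surely $\hgt(\Lambda a_t)\le\sqrt M$ for all $t$, whence $|v_1v_2|\ge1/(2M)$. Each vector therefore satisfies $|va_t|\le M$ during a time at most $\log(2M^3)$. By stationarity, $\PP(\mathcal R)\ll(\log M)^{-2}$. As $D(\z[n])\ll\log M$ for $n\le M^2$, the event $\mathcal R$ contributes $o(1)$ to the mean.

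Now fix $\z$ outside $\mathcal R$. Let $n\le M^2$ and suppose that $\hgt(\z[n])>2y$. The shortest vector of $\Lambda_n$ is $jv$, where $v$ is primitive in $\Lambda$ and $j$ is its order in $\Lambda/\Lambda_n$. Since $|v|\le\sqrt n\le M$, the vector $v$ is not rich. If $v\notin\Lambda_\ell$, its order in $\Lambda/\Lambda_{n\ell}$ is $\ell j$. Then $\z[n\ell]$ has a primitive vector of length $\sqrt\ell/\hgt(\z[n])<1$, which must be shortest. Thus $\hgt(\z[n\ell])=\hgt(\z[n])/\sqrt\ell$ for a proportion at least $1-\eps$ of the primes $\ell\in\mathcal P$.

Put $u(n)=\hgt(\z[n])^{2\eps/\log y}$. In the case just considered, the mean of $u(n\ell)/u(n)$ over $\ell$ is at most
\[
(1-\eps)e^{-\eps}+\eps e^{2\eps}\le e^{-\eps}(1+4\eps^2)\le e^{-\eps(1-4\eps)} .
\]
If $\hgt(\z[n])\le2y$, then $u(n\ell)\le(2y)^{3\eps/\log y}\le2$. So in every case
\[
\EE_\ell\,u(n\ell)\le e^{-\eps(1-4\eps)}u(n)+2 .
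\]
We start from $u(n_0)\le M^{\eps(1+\eps)/\log y}\le e^{\eps(1-4\eps)r}$. After $r$ steps we obtain $\EE\,u(n_0\ell_1\cdots\ell_r)\ll1$. By Jensen's inequality, the mean of $D$ is $O(\log y)$.
\end{proof}

\subsection{Producing many blocks}

\begin{lemma}\label{le:many}
Let $1\le j\le J$ and let $\mathcal T\subset\Gamma$ have at most $N_j^{\eta/4}$ elements. Then
\[
\PP\bigl(\gamma(Y,\tau_j)\in\mathcal T\bigr)\le\eps+o(1).
\]
\end{lemma}

\begin{proof}
Write $N=N_j$ and $t=\tau_j/2=6\log N$. We condition on $\z$ and on all factors of $m$ except $n_j$. Put $\Lambda=\z[m/n_j]a_t$. For $n\le N$ we have $\z[nm/n_j]a_t=n^{-1/2}\Lambda_n$, where $\Lambda/\Lambda_n$ is cyclic of order $n$. By Lemma~\ref{le:cusp} and stationarity, we may assume, at the cost of probability $o(1)$, that
\begin{equation}\label{eq:three}
\hgt(\Lambda a_{-t}),\ \hgt(\Lambda),\ \hgt(\Lambda a_t)\le\sqrt N .
\end{equation}
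Write $n\sim n'$ if the choices $n_j=n$ and $n_j=n'$ give the same block $\gamma(Y,\tau_j)$. It suffices to show that all but $\eps N$ integers $n\le N$ lie in classes with at most $N^{1-\eta/3}$ elements.

\emph{Equal blocks give an endomorphism.} The matrices $s_\pm(n)=s(n^{-1/2}\Lambda_na_{\pm t})$ have norm $O(N)$. If $n\sim n'$, then
\[
g:=a_{-t}s_-(n)^{-1}s_-(n')a_t=a_ts_+(n)^{-1}s_+(n')a_{-t},
\]
and $\xi=\sqrt{n'/n}\,g$ maps $\Lambda_n$ onto $\Lambda_{n'}$. Since $n\Lambda\subseteq\Lambda_n$, the matrix $n\xi$ is an endomorphism of $\Lambda$, of determinant $nn'$. By Lemma~\ref{le:diag}, its diagonal entries are $O(N^3)$ and its other entries are $O(N^{-9})$. Let $\mathcal E$ be the set of the endomorphisms obtained from all equivalent pairs.

\emph{The set $\mathcal E$ lies in a field.} By \eqref{eq:three}, $\Lambda$ has a basis of vectors of length $O(N^{1/2})$. For $\varphi,\varphi'\in\mathcal E$, the endomorphism $\varphi\varphi'-\varphi'\varphi$ has norm $O(N^{-6})$. By \eqref{eq:three} it annihilates this basis. So the elements of $\mathcal E$ commute.

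If they are all scalar, the classes are singletons, because the quotients $\Lambda/\Lambda_n$ are cyclic. Otherwise take a nonscalar $\varphi\in\mathcal E$, so that $\mathcal E\subset\Q[\varphi]$. Suppose that $\varphi$ has a rational eigenvalue $\lambda$, necessarily an integer. Then $\varphi-\lambda$ is singular, so one of its diagonal entries is $O(N^{-9})$. It maps some basis vector to a nonzero vector of $\Lambda$ with one coordinate $O(N^{-17/2})$ and the other $O(N^{7/2})$. After applying $a_t$ or $a_{-t}$, this vector has length $O(N^{-5/2})$, contrary to \eqref{eq:three}.

Hence $\Q[\varphi]$ is a quadratic field. It is real, since $(\tr\varphi)^2-4\det\varphi$ is a nonzero integer bounded below by $-O(N^{-18})$. Let $\Delta$ be its discriminant. We distinguish two cases.

\begin{enumerate}
\item Assume $\Delta\le N^\eta$. If $n\sim n'$, then $nn'$ is a norm from the field. An inert prime dividing $n$ exactly once must then divide $n'$. By Lemma~\ref{le:inert}, all but $\eps N$ integers $n$ lie in classes with at most $N^{1-\eta}$ elements.

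\item Assume $\Delta>N^\eta$. Fix $n$ and consider the lattice $\mathfrak a=\{\xi\in\Q[\varphi]\colon\Lambda_n\xi\subseteq\Lambda\}$. Embed it in $\R^2$ by the two eigenvalues of $\sqrt n\,\xi$. The product of the coordinates is the quadratic form $n\det\xi$. This form is integral on $\mathfrak a$, as its absolute value is the index of $\Lambda_n\xi$ in $\Lambda$. Its discriminant is therefore at least $\Delta$, and $\mathfrak a$ has covolume at least $\sqrt\Delta$.

Each $n'\sim n$ gives a point of $\mathfrak a$ whose coordinates are $O(N^3)$ and have product $n'\le N$. This point is primitive, since $\Lambda/\Lambda_{n'}$ is cyclic. These points lie in $O(\log N)$ rectangles centred at the origin, each of area $O(N)$. Such a rectangle contains $O(1+N/\sqrt\Delta)$ primitive points. So the class of $n$ has $O(N^{1-\eta/2}\log N)$ elements.\qedhere
\end{enumerate}
\end{proof}

\subsection{Choice of the scale}

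Put $h(t)=H(\gamma(Y,t))$. Since $\sum_{\gamma\in\Gamma}\|\gamma\|^{-3}$ converges, Lemma~\ref{le:cusp} gives
\[
h(t)\le3\,\EE\log\|\gamma(Y,t)\|+O(1)\le3t+O(\log\log M).
\]
Thus all the numbers $h(\tau_j)/\tau_j$ lie in $[0,4]$, and $h(\tau_j)/\tau_j-h(\tau_{j-1})/\tau_{j-1}\le4/J$ for some $1\le j\le J$. We fix this $j$, write $\tau=\tau_j$, and fix a prime $p\in[e^{20\tau},2e^{20\tau}]$. Then $p\asymp N_j^{240}$ and $p\le M^\eps$. As $\tau_{j-1}=R\tau$, we have
\begin{equation}\label{eq:plateau}
Rh(\tau)-h(R\tau)\le\zeta\log p .
\end{equation}

Put $W_i=\gamma(Ya_{(i-1)\tau},\tau)$. The lattice $\sqrt p\,\z[mp]a_{i\tau}$ has index $p$ in $Ya_{i\tau}$. In the basis $s(Ya_{i\tau})$ it corresponds to a line $V_i\in\mathbb P^1(\F_p)$. The sequence $(W_i,V_i)_{i\in\Z}$ is stationary, and
\[
V_i=V_{i-1}W_i .
\]
One may think of $V_i$ as the state of a transducer that multiplies by $p$ and reads the blocks $W_i$.

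\begin{lemma}\label{le:indep}
There is $k\ge1$ with $2k+1\le R$ such that the variables
\[
W=W_{k+1},\quad V=V_k,\quad V'=V_{k+1}=VW,\quad \C=(W_1,\dots,W_k,W_{k+2},\dots,W_{2k+1})
\]
satisfy $I(W;\C)\le\zeta\log p$ and $I(V;W\mid\C)+I(V';W\mid\C)\le\zeta\log p$.
\end{lemma}

\begin{proof}
The function
\[
\phi(k)=H(V_0\mid W_1,\dots,W_k)+H(V_0\mid W_{-k+1},\dots,W_0)
\]
takes values in $[0,3\log p]$. Considering $k=2^i-1$ for $1\le i\le\lceil3/\zeta\rceil$, we find $k$ with $2k+1\le R$ and $\phi(k)-\phi(2k+1)\le\zeta\log p$.

Given $\C$, the variables $V$ and $V_0$ determine each other. Hence
\[
I(V;W\mid\C)=H(V_0\mid\C)-H(V_0\mid\C,W)\le H(V_0\mid W_1,\dots,W_k)-H(V_0\mid W_1,\dots,W_{2k+1}).
\]
In the same way, $V'$ and $V_{2k+1}$ determine each other, and
\[
I(V';W\mid\C)\le H(V_{2k+1}\mid W_{k+2},\dots,W_{2k+1})-H(V_{2k+1}\mid W_1,\dots,W_{2k+1}).
\]
By stationarity, the two right-hand sides add up to $\phi(k)-\phi(2k+1)$.

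Finally, $W_1\cdots W_R=\gamma(Y,R\tau)$. So the entropy of $W$ given the other $R-1$ blocks is at least $h(R\tau)-(R-1)h(\tau)$. The same lower bound holds for $H(W\mid\C)$, and \eqref{eq:plateau} gives the bound on $I(W;\C)$.
\end{proof}

\subsection{Multiplication by the last prime}\label{sec:prime}

Let $\mathcal L$ be the event that $D(Ya_t)\le\tau^{2/3}$ for all $t\in[0,R\tau]$. Outside $\mathcal L$ we have $\int_0^{R\tau}D(Ya_t)\,dt\ge\tau^{4/3}/2$. The mean of this integral is $O(\tau\log\log M)$, and $\tau\gg\log M$. Hence $\PP(\mathcal L)=1-o(1)$. On $\mathcal L$, the heights of these lattices $Ya_t$ are $p^{o(1)}$.

Let $\mathcal S$ be the set of matrices $\gamma$ that are values of $W$ on $\mathcal L$ and satisfy $\PP(W=\gamma)\le N_j^{-\eta/4}$. By Lemma~\ref{le:many},
\begin{equation}\label{eq:S}
\PP(W\in\mathcal S)\ge1-\eps-o(1).
\end{equation}
Let $\nu$ be the law of $W\bmod p$ conditioned on $W\in\mathcal S$.

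\begin{lemma}\label{le:coset}
The measure $\nu$ gives mass at most $p^{-\eta/1000}$ to each coset of a proper subgroup of $\SL_2(\F_p)$.
\end{lemma}

\begin{proof}
By Dickson's classification, a proper subgroup has a subgroup $H_0$ of index at most $120$ that is triangularizable over $\overline\F_p$. Since $N_j^{-\eta/4}\asymp p^{-\eta/960}$, it suffices to show that at most $p^{o(1)}$ elements of $\mathcal S$ reduce into one right coset of $H_0$.

Fix one such element $\gamma_0$, and let $\mathcal T$ be the set of quotients $\gamma\gamma_0^{-1}$ as $\gamma$ runs over all of them. The elements of $\mathcal S$ have norm at most $e^\tau p^{o(1)}$. For $g,g'\in\mathcal T$, the trace of $gg'g^{-1}g'^{-1}$ is congruent to $2$ modulo $p$ and has size at most $e^{8\tau}p^{o(1)}$. So it equals $2$, which means that $g$ and $g'$ have a common complex eigenvector. Two elements of $\Gamma$ with a common eigenvector commute: if it is rational they are unipotent up to sign, and otherwise they also share its conjugate.

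Therefore $\mathcal T$ lies in a group of order at most $6$, in a group $\pm\langle g\rangle$ with $g$ hyperbolic, or in the stabilizer of $\pm u$ for a primitive $u\in\Z^2$. In the first two cases $\#\mathcal T\ll\tau$.

In the last case put $u'=u\gamma_0$. Our matrices are $\gamma=\pm(\gamma_0+i\,u^\perp u')$ with $i\in\Z$, where $u^\perp$ is the column obtained by rotating $u$ through a right angle. Thus $|i|\,|u|\,|u'|\le e^\tau p^{o(1)}$. Write $\gamma_0=\gamma(\Lambda,\tau)$, where $\hgt(\Lambda a_t)\le p^{o(1)}$ on $[0,\tau]$. Put $v=u\,s(\Lambda)\in\Lambda$, so that $va_\tau=u's(\Lambda a_\tau)$. Every vector $v\in\R^2$ satisfies
\[
|v|\,|va_\tau|\ge\tfrac12e^\tau\min_{0\le t\le\tau}|va_t|^2,
\]
as one sees by considering whether the minimum is attained at an endpoint. Hence $|u|\,|u'|\ge e^\tau p^{-o(1)}$ and $|i|\le p^{o(1)}$.
\end{proof}

We now show that the state $V$ is spread out even when all the nearby blocks are known.

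\begin{lemma}\label{le:spread}
With probability at least $1-4\eps-o(1)$ we have $P(V\mid\C,W)\le p^{-1+\alpha+\sigma}$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the event that $W\in\mathcal S$ and
\[
P(W\mid\C)\le p^\sigma P(W),\qquad P(V,W\mid\C)\le p^\sigma P(W\mid\C)\min\bigl(P(V\mid\C),P(V'\mid\C)\bigr).
\]
Note that $P(V,W\mid\C)=P(V',W\mid\C)$. Three applications of \eqref{eq:info} with Lemma~\ref{le:indep}, together with \eqref{eq:S}, give $\PP(\mathcal G)\ge1-4\eps-o(1)$. On $\mathcal G$ we have $P(V\mid\C,W)\le p^\sigma P(V\mid\C)$. It remains to show that the event
\[
\mathcal G'=\mathcal G\cap\{P(V\mid\C)>p^{-1+\alpha}\}
\]
has probability $o(1)$.

Fix a value of $\C$. Put $f'(v)=\PP(V'=v\mid\C)^{1/2}$. Put $f(v)=\PP(V=v\mid\C)^{1/2}$ if this probability exceeds $p^{-1+\alpha}$, and $f(v)=0$ otherwise. Both functions have $\ell^2$ norm at most $1$, and $f$ is supported on at most $p^{1-\alpha}$ points. Bounding the minimum by the geometric mean, we obtain
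\[
\PP(\mathcal G'\mid\C)\le p^{2\sigma}\sum_{g}\nu(g)\sum_{v\in\mathbb P^1(\F_p)}f(v)f'(vg)\le p^{2\sigma}\bigl(p^{-\alpha/2}+p^{-\delta_0}\bigr)=o(1).
\]
The term $p^{-\alpha/2}$ bounds the contribution of the constant parts of $f$ and $f'$. The term $p^{-\delta_0}$ comes from (E) and Lemma~\ref{le:coset}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We take $n=mp$ and $\delta=p^{-\kappa}$. Then $n\le M^{1+11\eps}$, and $\delta\le M^{-c}$ with $c=240\kappa\eps R^{-J}$. Let $\mu(E^\delta)\le\delta^\eps$.

For $v\in\mathbb P^1(\F_p)$, let $L_v\subset\Z^2$ be the corresponding sublattice of index $p$. We claim that if $\hgt(\Z^2g)\le p^{o(1)}$, then
\begin{equation}\label{eq:hecke}
\#\{v\colon p^{-1/2}L_vg\in E^{\delta/2}\}\ll p\,\delta^\eps .
\end{equation}
Indeed, $E^{\delta/2}B_{6\rho}\subseteq E^\delta$ for some $\rho\asymp\delta$. Smoothing the indicator of $E^{\delta/2}B_{3\rho}$ by $\psi_\rho$ gives a function $f\ge0$ that equals $1$ on $E^{\delta/2}$, with $\mu(f)\le\delta^\eps$ and $\mathsf S(f)\ll\delta^{-d}=p^{1/40}$. By (H) and the Sobolev inequality, $T_pf(\Z^2g)\le\delta^\eps+p^{-1/4+1/40+o(1)}$. This proves \eqref{eq:hecke}.

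By stationarity, it suffices to bound the probability that $\z[n]a_{k\tau}\in E$. This lattice is $p^{-1/2}L_Vg$, where $g=s(Ya_{k\tau})$. We have
\[
g=(W_1\cdots W_k)^{-1}s(Y)a_{k\tau}=W_{k+1}\cdots W_{2k}\,s(Ya_{2k\tau})a_{-k\tau}.
\]
For each value of $(\C,W)$ that occurs on $\mathcal L$, fix one matrix $g_0$ that occurs with it as a value of $g$ on $\mathcal L$. By Lemma~\ref{le:diag}, on $\mathcal L$ the matrix $g_0^{-1}g$ has diagonal entries at most $p^{o(1)}$ and other entries at most $p^{-1/10+o(1)}$. Its determinant is $1$. Hence $g=\pm g_0a_ia_ub$ with an integer $i=o(\tau)$, $|u|\le1$ and $b\in B_{\delta/2}$.

If $p^{-1/2}L_Vg\in E$, then $p^{-1/2}L_Vg_0a_i\in E^{\delta/2}$. By \eqref{eq:hecke}, $V$ then lies in a set of $O(\tau p^{1-\kappa\eps})$ lines that depends only on $(\C,W)$. Lemma~\ref{le:spread} now gives
\[
\PP(\z[n]\in E)\le4\eps+o(1)+O(\tau p^{-\kappa\eps+\alpha+\sigma})\le5\eps
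\]
for large $M$, because $\alpha+\sigma<\kappa\eps$.
\end{proof}

\subsection{Averaging over divisors}

It remains to show that the lattices we wish to avoid form thin sets. Let $Q$ be the product of the first $\omega\ge1$ primes larger than $256$. Then $\log Q\ll\omega\log(2\omega)$.

\begin{lemma}\label{le:div}
For real $f\in L^2(X)$, the function $F(z)=2^{-\omega}\sum_{l\mid Q}f(z[l])$ on $X_Q$ has mean $\mu(f)$ and variance at most $(3/4)^\omega\|f\|_2^2$.
\end{lemma}

\begin{proof}
Let $l,l'\mid Q$ and $e=ll'/\gcd(l,l')^2$. The lattice $\frac{l}{\gcd(l,l')}\Lambda_{l'}$ has index $e$ in $\Lambda_l$. This defines a $G$-equivariant map $X_Q\to X_e$, and shows that $(z[l],z[l'])$ has the same law as $(z[1],z[e])$. By (H), the covariance of $f(z[l])$ and $f(z[l'])$ is at most $\|f\|_2^2\prod_{\ell\mid e}2\ell^{-1/4}$. Each factor in the product is at most $1/2$. For random $l$ and $l'$, the primes dividing $Q$ divide $e$ independently with probability $1/2$, and the bound follows.
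\end{proof}

In the next lemma it is essential that the constants do not depend on $Q$.

\begin{lemma}\label{le:ld}
There are absolute constants $b,C_0\ge1$ with the following property. Let $0<\rho,\theta\le1/2$, and let $\B\subseteq X_Q$ be a Borel set with $\mu(\B B_\rho)\le\theta$. If $t_0<\dots<t_r$ have gaps at least $b\log\frac1{\rho\theta}$, then
\[
\mu\{z\colon za_{t_i}\in\B\text{ for all }i\}\le(C_0\theta)^{r+1}.
\]
\end{lemma}

\begin{proof}
We compare the orbit with a Markov chain. Put $u_i=t_i-t_{i-1}$ and $T=t_r-t_0$. Let $z$ have law $\mu$, and let $h_0,\dots,h_r$ be uniform in $B_\rho$, all independent. Put $z_i=za_{t_i}h_i$. Then $z_i=z_{i-1}g_i$ with $g_i=h_{i-1}^{-1}a_{u_i}h_i$, and $z_0$ has law $\mu$ and is independent of the $g_i$. On the event in question, all $z_i$ lie in $\B'=\B B_\rho$.

The map $(h_0,h_1,\dots,h_r)\mapsto(h_0,g_1,\dots,g_r)$ preserves Haar measure, and $h_r=a_{-T}h_0g_1\cdots g_r$. Given the $g_i$, the possible $h_0$ therefore lie in a translate of $B_{2\rho}\cap a_TB_{2\rho}a_{-T}$. By \eqref{eq:vol}, the joint density of $(g_1,\dots,g_r)$ is at most $C^{r+1}\rho^{-3r}e^{-2T}$.

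Let $k_u$ be the density of $h^{-1}a_uh'$, where $h$ and $h'$ are independent with density $\psi_\rho$. Thus $k_u(g)=\int\psi_\rho(h)\psi_\rho(a_{-u}hg)\,dh$. If $g=h_0^{-1}a_uh_1$ with $h_0,h_1\in B_\rho$, then restricting the integral to $h\in(B_\rho\cap a_uB_\rho a_{-u})h_0$ gives $k_u(g)\gg\rho^{-3}e^{-2u}$. So the joint density of the $g_i$ is at most $C'^{\,r+1}\prod_ik_{u_i}(g_i)$.

It now suffices to treat independent increments with densities $k_{u_i}$. Let $P_u$ be the transition operator of $k_u$. Smoothing by $\psi_\rho$ turns a unit vector of $L^2$ into a function of Sobolev norm $O(\rho^{-d})$. By (M), the norm of $P_{u_i}$ on functions of mean zero is $O(\rho^{-2d}e^{-cu_i})$, which is at most $\theta$ if $b$ is large. Hence $\|1_{\B'}P_{u_i}1_{\B'}\|\le2\theta$, and the chain stays in $\B'$ with probability at most $\mu(\B')(2\theta)^r$.
\end{proof}

\subsection{Proofs of the main results}

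In both proofs we apply Lemma~\ref{le:stat} with $L=\lfloor M^3\rfloor!$, and then Proposition~\ref{prop:main} with a parameter $\eps'\le1/10$ in place of $\eps$. We take $M$ so large that $Q\le M^{\eps'}$. This gives $\delta$ and $n$. The lattice $\z[n]$ and its sublattice $\sqrt Q\,\z[nQ]$ form a stationary point $\z'\in X_Q$ with
\[
\z'[l]=\z[nl],\qquad nl\le M^{1+12\eps'}\qquad(l\mid Q).
\]
We put $T=\frac14\log(1/\delta)$. Then $a_{-t}B_\delta a_t\subseteq B_{C\sqrt\delta}$ for $0\le t\le T+1$. In each proof $M$ is large enough that $C\sqrt\delta\le\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:typ}]
Let $\mathcal U$ be given by Lemma~\ref{le:code}(a). Choose finitely many bounded Lipschitz functions $f_i$ and $\eta\in(0,1/10)$ such that $\sum_i|\nu(f_i)-\mu(f_i)|\le6\eta$ implies $\nu\in\mathcal U$. After rescaling, we may assume $\sum_i\|f_i\|_\infty\le1/2$. By the ergodic theorem, for large $S$ the Lipschitz function
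\[
f(\Lambda)=\sum_i\Bigl|\frac1S\int_0^Sf_i(\Lambda a_t)\,dt-\mu(f_i)\Bigr|\in[0,1]
\]
has $\mu(f)\le\eta$. Every $a_t$-invariant probability measure $\nu$ with $\nu(f)\le6\eta$ lies in $\mathcal U$.

We choose further constants that depend only on $\eps$. Take $\rho\le1/2$ such that right multiplication by $B_\rho$ changes $f$ by at most $\eta$. Take $\theta\le1/2$ with $2(C_0\theta)^{\eta/2}\le1/e$, and $\omega$ with $(3/4)^\omega\le\theta\eta^2$. Put
\[
u=b\log\frac1{\rho\theta},\qquad \eps'=\min\Bigl(\frac\eps{12},\frac\eta5,\frac1{8u}\Bigr).
\]
Let $M=\max(A+2,M_1)$, where $M_1$ is large in terms of $\eps$.

Let $F$ be the average of $f$ from Lemma~\ref{le:div}, and let $\B=\{F>3\eta\}$. Then $\B B_\rho\subseteq\{F>2\eta\}$, so $\mu(\B B_\rho)\le\theta$ by Chebyshev's inequality. Let $E$ be the set of lattices $z[1]$, where $z\in X_Q$ satisfies $F(za_t)>4\eta$ on a subset of $[0,T]$ of measure at least $\eta T$.

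Every lattice in $E^\delta$ has a lift $z$ with $za_t\in\B$ on a subset of $[-1,T+1]$ of measure at least $\eta T$. Put $r=\lceil(T+2)/u\rceil$. For a random $t_0\in[-1,u-1)$, the mean number of $i\in\{0,\dots,r-1\}$ with $za_{t_0+iu}\in\B$ is at least $\eta T/u\ge3\eta r/4$. So this number is at least $\eta r/2$ with probability at least $\eta/4$. We apply Lemma~\ref{le:ld} to each $t_0$ and each of the at most $2^r$ sets of indices, and obtain
\[
\mu(E^\delta)\le Q^2\,\frac4\eta\,2^r(C_0\theta)^{\eta r/2}\le\frac{4Q^2}{\eta}\,\delta^{1/(4u)}\le\delta^{\eps'} .
\]
By Proposition~\ref{prop:main}, $\PP(\z'[1]\in E)\le5\eps'\le\eta$. By stationarity,
\[
\EE\,F(\z')=\EE\,\frac1T\int_0^TF(\z'a_t)\,dt\le4\eta+\eta+\eta=6\eta .
\]
As $n$ is independent of $\z$, some value $n'$ of $nl$ satisfies $\EE f(\z[n'])\le6\eta$. The law of $\z[n']$ then lies in $\mathcal U$. By Lemmas~\ref{le:stat} and~\ref{le:code}(a), the badly approximable number $n'x$ is $\eps$-typical. Finally, $n'\le M^{1+\eps}\le CA^{1+\eps}$.
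\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Take $\rho=cK^{-2}$ and $\Lambda_w$ from Lemma~\ref{le:code}(b), with $c$ so small that $C_0\rho\le\sqrt\rho\le1/2$. Write $U_i=\Lambda_wB_{i\rho}$. Since $\mu(U_2)\gg\rho^3$, we can choose $\omega\ll\log K$ with $(3/4)^\omega\le\rho\,\mu(U_2)$. Then
\[
1/\rho\le Q\le K^{O(\log\log K)} .
\]
Put $\eps'=\min(\eps/24,1/(32b))$ and $M=\max(A+2,Q^{C_1})$, where $C_1$ is large in terms of $\eps$. Since $\delta$ is at most a fixed negative power of $M$, all our requirements on $M$ hold, and so does $Q^2\le\delta^{-1/(32b)}$.

Let $\B$ be the set of $z\in X_Q$ with $z[l]\notin U_3$ for all $l\mid Q$. On $\B B_\rho$, no $z[l]$ lies in $U_2$. Lemma~\ref{le:div} for the indicator of $U_2$ and Chebyshev's inequality give
\[
\mu(\B B_\rho)\le(3/4)^\omega/\mu(U_2)\le\rho .
\]
Let $E$ be the set of lattices $z[1]$, where $z\in X_Q$ satisfies $z[l]a_t\notin U_4$ for all $l\mid Q$ and all $t\in\R$. Every lattice in $E^\delta$ has a lift $z$ with $za_t\in\B$ for all $t\in[0,T]$. We apply Lemma~\ref{le:ld} with $\theta=\rho$ and gaps $u=2b\log(1/\rho)$, and obtain
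\[
\mu(E^\delta)\le Q^2\rho^{T/(2u)}=Q^2\delta^{1/(16b)}\le\delta^{\eps'} .
\]
By Proposition~\ref{prop:main}, $\PP(\z'[1]\in E)\le5\eps'<1$.

Suppose that $w$ occurs only finitely often in the expansion of $n'x$ for every $n'\le M^{1+\eps/2}$. By Lemmas~\ref{le:stat} and~\ref{le:code}(b), almost surely no $\z'[l]$ lies in $U_4$. By stationarity, the same holds for $\z'[l]a_t$ at all rational $t$, and hence at all $t$ because $U_4$ is open. So $\z'[1]\in E$ almost surely, a contradiction. It remains to note that $M^{1+\eps/2}\le\max(A^{1+\eps},K^{C\log\log K})$ for $C$ large in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
For small $c$ the claim is trivial unless $N$ is large. Put $K=\max(16,\lfloor N^{c/\log\log N}\rfloor)$. If infinitely many partial quotients of $x$ are at least $K$, take $n=1$. Otherwise apply Theorem~\ref{thm:word} with $\eps=1$, $A=K$ and the one-letter word $K$. The resulting bound is at most $N$ when $c$ is small and $N$ is large.
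\end{proof}

\section{Concluding remarks}

The exponent $1$ in Theorem~\ref{thm:typ} is sharp: for each $\theta<1$ there is $\eps>0$ such that, for large $A$, no multiple of $x=[\overline A]$ with $n\le A^\theta$ is $\eps$-typical. Indeed, each convergent $r/q$ of $x$ satisfies $q\,|q\,nx-nr|\le A^{\theta-1}$, so it yields a partial quotient of $nx$ of size at least $A^{1-\theta}-2$. The denominators of $x$ grow by a factor at most $A+1$ at each step. Up to a bounded error, $\log q_k(nx)$ is the sum of the logarithms of the first $k$ complete quotients of $nx$. The large quotients just found contribute a proportion at least $1-\theta-o(1)$ of this sum. On the other hand, the frequency conditions in \eqref{eq:typ} force the complete quotients below $1/\eps+1$ to contribute at least $(\beta-o(1))k$ as $\eps\to0$. This contradicts the first condition in \eqref{eq:typ}.

We have not been able to remove the factor $\log\log K$ from Theorem~\ref{thm:word}. It enters at one point only: we need an integer $Q$ whose number of divisors is a power of $K$, and the least such integer has size $K^{\Theta(\log\log K)}$.

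Our multipliers involve many different primes, and Lemma~\ref{le:many} depends on this. The method therefore says nothing about the multiples $p^kx$ for a single prime $p$, which are the subject of the $p$-adic Littlewood conjecture.

\end{document}
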